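\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Vol}{\mathrm{Vol}}
\begin{document}

\title{Universal Randomized Guessing of Finite--State Sources:\\
Polynomial Overhead and the Exact Price of Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A secret $n$--vector is emitted by an unknown hidden Markov source and must be found by submitting guesses one at a time. Merhav and Cohen showed that independent guesses based on Lempel--Ziv parsing attain each guessing moment of the best source--aware strategy to within a factor $\exp\{O(n/\sqrt{\log n})\}$.

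We reduce this factor to a polynomial in $n$, uniformly over all sources with a given number of states, with or without side information. The guessing distribution does not depend on the source, on its number of states, or on the moment order $\rho$. It can be sampled in $O(n^2)$ expected operations.

We then find the exact degree of the polynomial for sources with positive transition probabilities. For $s\ge2$ states and $\alpha$ letters, let $d=(\alpha-1)s^2$. Our distribution loses a factor $O(n^{\rho(d+1)/2})$ relative to the best source--aware guessing distribution, and a converse shows that this order cannot be improved for almost every source and $\rho$. Knowledge of $\rho$ changes $d+1$ to $d$, and synchronization of the guesses changes it to $d-1$.
\end{abstract}

\section{Introduction}

Suppose that a random vector $\bX$ of length $n$ is kept secret, and that the only way to learn it is to name a candidate and be told whether it is correct. The number of candidates named, $G(\bX)$, is the \emph{guesswork}. Its moments $\bE\{G^\rho(\bX)\}$ measure how well a password or a key resists a brute--force attack.

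An attacker who knows the source tries the candidates from the most likely to the least likely. A realistic attacker does not know the source, and may operate through many agents that cannot coordinate. Each agent can then do little more than draw independent guesses from some fixed distribution. Merhav and Cohen \cite{MC} proved that, for finite--state (hidden Markov) sources, these handicaps do not affect the exponential growth rate of any moment. Their guessing distribution is built on the Lempel--Ziv (LZ) algorithm.

An exponent, however, leaves much undecided. The converse and direct theorems of \cite{MC} (Theorems 2 and 3 there) differ by a factor $\exp\{O(n/\sqrt{\log n})\}$, and a super--polynomial loss does occur. For example, the first sampler of \cite{MC} gives the $j$--th complete phrase a conditional probability of at most $1/j$, and every sequence has at least $\sqrt{2n}-2$ complete phrases. It therefore spends $\exp\{\Omega(\sqrt n\log n)\}$ guesses on a constant source, for which one guess suffices. We ask how large the loss must be, and whether the minimum can be reached efficiently.

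\subsection*{Main Contributions}

Let $B_n=[\sum_{\bx}P(\bx)^{1/(1+\rho)}]^{1+\rho}$. Up to factors depending only on $\rho$, this is the best moment attainable by independent guesses when $P$ and $\rho$ are known.

We first construct a single guessing distribution whose $\rho$--th moment is at most $n^{\rho(\alpha s^2+1)+o(1)}B_n$, for every source with $s$ states and $\alpha$ letters and for every $\rho$. The bound is explicit and uniform over the sources. We give a sampler with expected cost $O(\alpha n^2)$ per guess, and extend both results to guessing with side information.

Next, we consider sources with $s\ge2$ states whose transition probabilities are all positive. We show that the optimal moment has the order $n^{\rho\chi/2}B_n$, where, with $d=(\alpha-1)s^2$,
\begin{center}
\begin{tabular}{lll}
\hline
Strategy & Known to the guesser & $\chi$\\
\hline
arbitrary & source & $-1$\\
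independent guesses & source and $\rho$ & $0$\\
arbitrary & nothing & $d-1$\\
independent guesses & $\rho$ & $d$\\
independent guesses & nothing & $d+1$\\
\hline
\end{tabular}
\end{center}
The second row is known, and the first holds for every positive source that is not within a constant factor of uniform. In the last three rows, achievability holds for every positive source, and the converse holds for almost every parameter, even if the guesser is told $s$. The last row is attained by the efficient sampler just mentioned. Thus, for a universal guesser, the lack of synchronization costs a factor of exactly the order $n^\rho$.

Section \ref{sec:related} reviews earlier work, and Section \ref{sec:notation} sets up the problem. Section \ref{sec:general} treats arbitrary finite--state sources, and Section \ref{sec:positive} establishes the table. Section \ref{sec:conclusion} lists what remains open. The proofs of four lemmas are deferred to the appendix.

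\section{Related Work}\label{sec:related}

The study of guesswork began with Massey \cite{Massey}, and Arikan \cite{Arikan} tied its moments to the R\'enyi entropy. Universal lists for memoryless sources appear in \cite{AM}. Sundaresan expressed the loss due to source uncertainty as a divergence radius \cite{Sun1}, and proposed LZ ordering for finite--state sources \cite{Sun2}. Independent guesses from a tilted version of a known source were studied in \cite{HS,Boztas,SHBCM}. The universal scheme of \cite{MC} was later extended to individual sequences \cite{Merhav} and to guessing under distortion \cite{CM}, again at the level of exponents.

Polynomial overhead is available from the method of types for memoryless sources \cite{AM,MC} and for unifilar ones \cite{Sun2}. Miyamoto and Yang \cite{MY} obtained it for unifilar noise with an efficient Krichevsky--Trofimov sampler; see also \cite{MCY}. These arguments need the state sequence to be a function of the observed sequence. We know of no earlier efficient guesser with polynomial overhead for hidden states, and of no determination of the degree.

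Exact logarithmic terms are known in neighboring problems. They include Rissanen's converse \cite{Rissanen}, whose ``almost every parameter'' form we follow, and the minimax R\'enyi redundancy of memoryless sources \cite{YAV}. They also include one--to--one compression, with a known source \cite{KV} or an unknown one \cite{KS,IK}, and the $n^{-1/2}$ correction to the rank of a memoryless string \cite{BCCDM}. Coding redundancy for hidden Markov classes is discussed in \cite{HJW}, and the parameter directions that do not affect the observed process are described in \cite{Hayashi}. Merging polynomially many source--matched lists is an idea of Feder and Lapidoth \cite{FL}.

Our sampler draws on several sources. Keeping a small weighted set of prefixes underlies discrete particle filters \cite{FC}, approximate counting for automata \cite{ACJR} and, most closely, the recent total variation algorithms of Bhattacharyya, Cormode, Fu and Meel \cite{BCFM}. Our retention rule is a form of sensitivity sampling \cite{LS}. Its analysis adapts the minorization argument for conditional particle filters \cite{LDM,ALV}. The feature needed here is a lower bound on the probability of \emph{every} output, with no assumption on the source.

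\section{Notation Conventions, Problem Statement and Objectives}\label{sec:notation}

\subsection{Notation Conventions}

The alphabet is $\calX=\{0,\ldots,\alpha-1\}$, with $\alpha\ge2$. Sequences of length $n$ are in bold face, $|w|$ is the length of a word $w$, and $0^k$ is a run of $k$ zeros. Logarithms are natural. We write $a_n\asymp b_n$ if the ratio is bounded away from zero and infinity.

Let $M=(M_a)_{a\in\calX}$ be a tuple of non--negative $s\times s$ matrices. For a word $w$, put $M_w=M_{w_1}\cdots M_{w_{|w|}}$, and define
\[
P_M(\bx)=\be M_{\bx}\one ,
\]
where $\be=(1,0,\ldots,0)$ and $\one$ is the all--one column. Let $\Theta_s$ be the set of tuples for which $\sum_aM_a$ is stochastic. With $M_a(z,z')=P(a,z'|z)$, these are exactly the $s$--state sources of \cite{MC}. Let $\Theta_s^+\subset\Theta_s$ consist of those with all entries positive.

Throughout, $\beta=1/(1+\rho)$. For $\phi=(M,\beta)$, with $M$ not necessarily in $\Theta_s$, let
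\[
Z(\phi)=\sum_{\bx}P_M(\bx)^\beta,\qquad
\pi_\phi(\bx)=\frac{P_M(\bx)^\beta}{Z(\phi)},\qquad
B_n=Z(\phi)^{1+\rho}.
\]
We call $\pi_\phi$ the \emph{tilted distribution}, and write $\bE_\phi$ for expectation under it. The plain symbol $\bE$ refers to the source and the guesser's randomness.

\subsection{Problem Statement and Objectives}

A \emph{strategy} is a possibly random sequence of guesses, independent of $\bX$, and $G(\bx)$ is the first time at which it names $\bx$. A \emph{list} is a deterministic strategy without repetitions. \emph{Randomized guessing with $Q$} draws the guesses independently from a distribution $Q$, and so requires no coordination.

Let $G_M$ be the list that orders $\calX^n$ by non--increasing $P_M$, with ties broken lexicographically. It minimizes $\bE\{G^\rho(\bX)\}$ over all strategies when $\bX\sim P_M$. Denote this minimum by $\Gamma_n$. We wish to approach $\Gamma_n$ without knowing $M$, $s$ or $\rho$.

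Running times count arithmetic operations on real numbers, exponentials, logarithms and uniform random draws at unit cost.

\section{Guessing for Arbitrary Finite--State Sources}\label{sec:general}

\subsection{Background}

For a distribution $Q$ on $\calX^n$, define
\[
R_n(Q,\phi)=\Big[\sum_{\bx}\pi_\phi(\bx)^{1+\rho}Q(\bx)^{-\rho}\Big]^{1/\rho}.
\]
This is the exponential of a R\'enyi divergence. It is at least $1$, with equality for $Q=\pi_\phi$. Since $P_M=B_n\pi_\phi^{1+\rho}$,
\begin{equation}\label{eq:identity}
\sum_{\bx}P_M(\bx)Q(\bx)^{-\rho}=B_nR_n(Q,\phi)^\rho .
\end{equation}
The following facts are essentially known \cite{Arikan,Sun1,Sun2,SHBCM}.

\begin{lemma}\label{lem:basic}
Let $C_\rho=\int_0^\infty(1+t)^\rho e^{-t}\,\mathrm{d}t$.
\begin{enumerate}
\item[(a)] Randomized guessing with $Q$ satisfies
\[
(1+\rho)^{-1}B_nR_n(Q,\phi)^\rho\le\bE\{G^\rho(\bX)\}\le C_\rho B_nR_n(Q,\phi)^\rho .
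\]
\item[(b)] For every strategy there is a distribution $Q$, depending only on the strategy, such that
\[
\bE\{G^\rho(\bX)\}\ge(1+n\ln\alpha)^{-\rho}B_nR_n(Q,\phi)^\rho .
\]
In particular, $\Gamma_n\ge(1+n\ln\alpha)^{-\rho}B_n$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof.}
(a) The variable $G(\bx)$ is geometric with parameter $q=Q(\bx)$. Hence $\Pr\{qG(\bx)\le t\}\le t$ and $\Pr\{qG(\bx)>1+t\}\le e^{-t}$. Its $\rho$--th moment therefore lies between $q^{-\rho}/(1+\rho)$ and $C_\rho q^{-\rho}$. Now apply (\ref{eq:identity}).

(b) Different sequences are first named at different times, so $\sum_{\bx}1/G(\bx)\le1+n\ln\alpha$. Choose $Q$ with $Q(\bx)\ge\bE\{1/G(\bx)\}/(1+n\ln\alpha)$. By Jensen's inequality, $\bE\{G^\rho(\bx)\}\ge[(1+n\ln\alpha)Q(\bx)]^{-\rho}$, and (\ref{eq:identity}) applies again. $\Box$

\subsection{Direct Theorem}

By Lemma \ref{lem:basic}, the distributions to be imitated are the tilted ones. We therefore mix these, using the following prior.
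\begin{enumerate}
\item Draw a number of states $s'\ge1$ with probability $2^{-s'}$.
\item Draw $\beta'$ uniformly from $(0,1)$.
\item For each $a\in\calX$ and $1\le i,j\le s'$, independently draw $\tau_a(i,j)\ge0$ with density $1/[(e+\tau)\ln^2(e+\tau)]$. This can be done as $\tau=e^{1/U}-e$, with $U$ uniform on $(0,1)$. Set $M'_a(i,j)=\exp\{-\tau_a(i,j)/\beta'\}$.
\end{enumerate}
Let $\bar P(\bx)$ be the mean of $\pi_{M',\beta'}(\bx)$ under this prior. Let $\tilde P$ be any distribution with $\tilde P(\bx)\ge\bar P(\bx)/e$ for all $\bx$. An efficiently sampled one is given in the next subsection.

\begin{theorem}\label{thm:uniform}
For $n,s\ge1$, let $L=n\ln(e\alpha s)$ and
\[
K_n=2e^3s^22^s\,n\,\big[4L\ln^2(L+4)\big]^{\alpha s^2}.
\]
For every $M\in\Theta_s$, $\rho>0$ and $\bx$, we have $\tilde P(\bx)\ge\pi_{M,\beta}(\bx)/K_n$. Consequently, randomized guessing with $\tilde P$ satisfies
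\[
\bE\{G^\rho(\bX)\}\le C_\rho K_n^\rho B_n\le C_\rho\big[K_n(1+n\ln\alpha)\big]^\rho\,\Gamma_n .
\]
\end{theorem}

\noindent{\it Proof.}
For each entry, put $t=\min\{-\beta\ln M_a(i,j),L\}\in[0,L]$. Consider the event that $s'=s$, that $|\beta'-\beta|\le1/n$, and that for every entry
\begin{equation}\label{eq:window}
(1-1/L)\,t\le\tau\le t+1/L .
\end{equation}
The interval (\ref{eq:window}) has length $(1+t)/L$, and the density on it is at least $1/[(t+4)\ln^2(L+4)]$. The event thus has probability at least
\begin{equation}\label{eq:mass}
2^{-s}n^{-1}\big[4L\ln^2(L+4)\big]^{-\alpha s^2}.
\end{equation}

Assume that it occurs, and fix $\bx$. For each of the $s^n$ state paths $\bz$ with $z_1=1$, put
\[
p_{\bz}=\prod_{i=1}^nM_{x_i}(z_i,z_{i+1})^\beta,\qquad
p'_{\bz}=\prod_{i=1}^ne^{-\tau_{x_i}(z_i,z_{i+1})}.
\]
Then $P_M(\bx)^\beta=\|p\|_{1/\beta}$ and $P_{M'}(\bx)^{\beta'}=\|p'\|_{1/\beta'}$.

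The right side of (\ref{eq:window}) gives $p'_{\bz}\ge e^{-n/L}p_{\bz}\ge p_{\bz}/e$. The product of the factors $e^{-t}$ along $\bz$ equals $p_{\bz}$ if no entry on the path is truncated at $L$, and is at most $e^{-L}$ otherwise. The left side of (\ref{eq:window}) therefore gives
\[
p'_{\bz}\le\max\{p_{\bz},e^{-L}\}^{1-1/L}\le e\,(p_{\bz}+e^{-L}).
\]
In dimension $s^n$, the norms $\|\cdot\|_{1/\beta}$ and $\|\cdot\|_{1/\beta'}$ differ by a factor of at most $s^{n|\beta-\beta'|}\le s$. By the triangle inequality,
\begin{equation}\label{eq:sandwich}
\frac{P_M(\bx)^\beta}{es}\le P_{M'}(\bx)^{\beta'}\le es\big[P_M(\bx)^\beta+s^ne^{-L}\big].
\end{equation}
Now $s^ne^{-L}\le\alpha^{-n}$ and $Z(M,\beta)\ge1$. Summing over $\bx$ yields $Z(M',\beta')\le2es\,Z(M,\beta)$, and so $\pi_{M',\beta'}(\bx)\ge\pi_{M,\beta}(\bx)/(2e^2s^2)$. Multiplying by (\ref{eq:mass}) and by $1/e$ proves the pointwise bound. Hence $R_n(\tilde P,\phi)\le K_n$, and the rest follows from Lemma \ref{lem:basic}. $\Box$

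\subsection{An Algorithm for Sampling the Guesses}

It remains to sample from a tilted distribution. The difficulty is that $P_M(\bx)^\beta$ is a power of a sum over paths, so the usual forward recursion does not normalize it.

Given $M$ with positive entries and $\beta\in(0,1)$, we maintain a pool of prefixes $\xi$. Each carries a weight $W(\xi)$ and the row vector $v(\xi)=\be M_\xi$. Initially the pool holds the empty word, with weight $1$. For $t=1,\ldots,n$, perform two steps.
\begin{enumerate}
\item \emph{Extension.} Replace each member by its $\alpha$ one--letter extensions, which inherit its weight.
\item \emph{Thinning.} Compute $S_j=\sum_\xi W(\xi)v_j(\xi)^\beta$ for $j=1,\ldots,s$. Independently retain each member $\xi$ with probability
\[
q(\xi)=\min\Big\{1,\;n\sum_{j=1}^s\frac{W(\xi)v_j(\xi)^\beta}{S_j}\Big\},
\]
and divide the weight of each retained member by $q(\xi)$.
\end{enumerate}
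Finally, output a member $\bx$ with probability proportional to $W(\bx)P_M(\bx)^\beta$. If the pool ever becomes empty, output $0^n$.

\begin{theorem}\label{thm:sampler}
This procedure outputs each $\bx$ with probability at least $\pi_{M,\beta}(\bx)/e$, using $O(\alpha s^3n^2)$ expected operations, whatever $M$ and $\beta$ may be. When it is run on a fresh draw $(M',\beta')$ from the prior, its output distribution satisfies $\tilde P\ge\bar P/e$, and its expected cost is $O(\alpha n^2)$.
\end{theorem}

\noindent{\it Proof.}
Since $\sum_\xi q(\xi)\le ns$, the expected size of the pool after each thinning is at most $ns$. With prefixes stored by pointers to their parents, each extended member costs $O(s^2)$ operations. This gives the first cost bound. The second follows from $\sum_s2^{-s}s^3<\infty$.

For a non--negative row vector $v$, define
\begin{equation}\label{eq:F}
F_t(v)=\sum_{\zeta\in\calX^{n-t}}(vM_\zeta\one)^\beta .
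\end{equation}
This function is monotone, homogeneous of degree $\beta$, and subadditive. Also, $F_{t-1}(v)=\sum_aF_t(vM_a)$. Let $Y_t=\sum_\xi W(\xi)F_t(v(\xi))$, summed over the pool after the $t$--th thinning. Then $Y_0=Z(M,\beta)$ and $Y_n=\sum_{\bx}W(\bx)P_M(\bx)^\beta$. After the $t$--th extension and before thinning, the same sum equals $Y_{t-1}$.

Fix $\bx$. Let $\bE^*$ refer to a modified run in which the prefixes of $\bx$ are always retained, their weights still being divided by $q$. A history in which $\bx$ survives has an original probability equal to $1/W(\bx)$ times its modified probability. Therefore
\begin{equation}\label{eq:spine}
\Pr\{\text{output}=\bx\}\ge P_M(\bx)^\beta\,\bE^*\{1/Y_n\}\ge\frac{P_M(\bx)^\beta}{\bE^*\{Y_n\}} .
\end{equation}

Consider the $t$--th thinning in the modified run. Let $\xi$ be the prefix of $\bx$ of length $t$, and let $W$ denote the weights before thinning. The contribution of every other member is preserved in expectation, so
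\[
\bE^*\{Y_t\,|\,\text{past}\}=Y_{t-1}+\Big(\frac1{q(\xi)}-1\Big)W(\xi)F_t(v(\xi)).
\]
The last term vanishes if $q(\xi)=1$. Suppose that $q(\xi)<1$, and let $\be_j$ be the $j$--th unit row vector. Monotonicity and homogeneity give $S_jF_t(\be_j)\le Y_{t-1}$ for every $j$. Subadditivity then gives
\[
W(\xi)F_t(v(\xi))\le\sum_j\frac{W(\xi)v_j(\xi)^\beta}{S_j}\cdot S_jF_t(\be_j)\le\frac{q(\xi)}{n}\,Y_{t-1}.
\]
In both cases, $\bE^*\{Y_t\,|\,\text{past}\}\le(1+1/n)Y_{t-1}$. Thus $\bE^*\{Y_n\}\le e\,Z(M,\beta)$, and (\ref{eq:spine}) completes the proof. $\Box$

\subsection{Side Information}

Let $(\bX,\bY)$ be an $s$--state source over $\calX\times\mathcal{Y}$, where $|\mathcal{Y}|=\nu$, and let the guesser see $\bY$. Put
\[
Z(\by)=\sum_{\bx}P(\bx,\by)^\beta,\qquad B_n=\sum_{\by}Z(\by)^{1+\rho}.
\]
Applying Lemma \ref{lem:basic}(b) for each $\by$ shows that every strategy has a moment of at least $(1+n\ln\alpha)^{-\rho}B_n$.

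The guesser draws matrices $M'_{a,b}$ from the prior for the alphabet $\calX\times\mathcal{Y}$. It then runs the sampler with the matrices $(M'_{a,y_t})_{a\in\calX}$ at time $t$. The proof of Theorem \ref{thm:sampler} did not require the matrices to be constant in time, so it still applies.

\begin{theorem}\label{thm:si}
This scheme satisfies $\bE\{G^\rho(\bX|\bY)\}\le C_\rho K_n^\rho B_n$, where $K_n$ and $L$ are as in Theorem \ref{thm:uniform}, with $\alpha\nu$ in place of $\alpha$.
\end{theorem}

\noindent{\it Proof.}
Equations (\ref{eq:mass}) and (\ref{eq:sandwich}) hold for the pair alphabet, and now $s^ne^{-L}\le(\alpha\nu)^{-n}$. Summing (\ref{eq:sandwich}) over $\bx$ alone gives
\[
\tilde P(\bx|\by)\ge\frac2{K_n}\cdot\frac{P(\bx,\by)^\beta}{Z(\by)+\nu^{-n}} .
\]
As in Lemma \ref{lem:basic}(a), the moment is at most $C_\rho(K_n/2)^\rho\sum_{\by}Z(\by)[Z(\by)+\nu^{-n}]^\rho$. Since $\sum_{\by}Z(\by)\ge1$, the constant vector with entries $\nu^{-n}$ has an $\ell_{1+\rho}$ norm no larger than that of $(Z(\by))_{\by}$. The inequalities of H\"older and Minkowski now bound the last sum by $2^\rho B_n$. $\Box$

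\section{Guessing for Positive Finite--State Sources}\label{sec:positive}

From here on, $s\ge2$ and $d=(\alpha-1)s^2$.

\subsection{Preliminaries}

We work in a box $\calK$ of pairs $\phi=(M,\beta)$, where $0\le\beta\le1$ and all entries of $M$ lie in $[\epsilon,1/\epsilon]$. Here $\epsilon>0$ is fixed, and small enough to accommodate the parameters under discussion. The positive constants $c$ and $C$ may change from line to line. They may depend on $\calK$ and on other fixed data, but never on $n$, $\bx$ or the guessing distribution.

Put $f_\phi(\bx)=\beta\ln P_M(\bx)$. For a real function $h$ on $\calX^n$, let $\Lip(h)$ be the largest change in $h$ caused by changing one letter.

\begin{lemma}\label{lem:regular}
For $\phi,\phi'\in\calK$:
\begin{enumerate}
\item[(a)] $\Lip(f_\phi)\le C$ and $\Lip(f_\phi-f_{\phi'})\le C|\phi-\phi'|$.
\item[(b)] $\bE_\phi\exp\{h-\bE_\phi h\}\le\exp\{Cn\,\Lip(h)^2\}$ for every $h$.
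\end{enumerate}
\end{lemma}

We next introduce coordinates that can be read from a sample of $\pi_\phi$. Let $\lambda$ be the Perron eigenvalue of $M_0$, and let $\Pi$ be the corresponding rank--one spectral projector. Both are real--analytic functions of the positive matrix $M_0$. For a word $w$, define
\[
\Psi_w(M)=\frac{\mathrm{tr}(\Pi M_w)}{\lambda^{|w|}},\qquad \psi_w(\phi)=\beta\ln\Psi_w(M).
\]
We treat two parameter spaces together, each with its Lebesgue measure:
\begin{equation}\label{eq:Omega}
\Omega=\Theta_s^+\times(0,1),\ \ \kappa=d+1;
\qquad\text{or}\qquad
\Omega=\Theta_s^+\times\{\beta\},\ \ \kappa=d .
\end{equation}

\begin{lemma}\label{lem:rank}
In both cases of (\ref{eq:Omega}), there are words $w_1,\ldots,w_\kappa$ for which the differentials of $\psi_{w_1},\ldots,\psi_{w_\kappa}$ on $\Omega$ are linearly independent outside a closed null set.
\end{lemma}

The extra dimension in the first case is due to the hidden states. For a memoryless source, a change in $\beta$ can be absorbed into a change in the source.

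Given a word $w$ and an integer $k\ge1$, put $m=2k+|w|$, $w^+=0^kw0^k$ and $w^-=0^m$. Mark off $\lfloor n/m\rfloor$ consecutive blocks of length $m$ in $\bx$. Let $I_i^\pm(\bx)$ indicate that block $i$ equals $w^\pm$, and let $N^\pm=\sum_iI_i^\pm$. Let $\bx^{i,\pm}$ be $\bx$ with block $i$ overwritten by $w^\pm$. Define
\[
r_{i,\phi}(\bx)=f_\phi(\bx^{i,+})-f_\phi(\bx^{i,-}),\qquad
T_\phi(\bx)=\sum_i\big[I_i^-(\bx)e^{r_{i,\phi}(\bx)}-I_i^+(\bx)\big].
\]
The statistic $T_\phi$ is an estimating function in the spirit of pseudo--likelihood \cite{Besag}. It does not involve the normalizer $Z(\phi)$.

\begin{lemma}\label{lem:swap}
For every $w$ and $\eta>0$, there is a $k$ such that the following hold for all $n$.
\begin{enumerate}
\item[(a)] For all $i$ and $\bx$, the function $\phi\mapsto r_{i,\phi}(\bx)-\psi_w(\phi)$ is bounded in modulus by $\eta$ and is $\eta$--Lipschitz on $\calK$.
\item[(b)] For $\phi\in\calK$, we have $\bE_\phi\{T_\phi^2\}\le Cn$ and, for every $h$,
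\begin{equation}\label{eq:stein}
\bE_\phi\{T_\phi h\}=\sum_i\bE_\phi\big\{I_i^+(\bX)\,[h(\bX^{i,-})-h(\bX)]\big\}.
\end{equation}
\item[(c)] For $\phi\in\calK$, we have $\pi_\phi\{\min(N^+,N^-)<cn\}\le Ce^{-cn}$.
\end{enumerate}
\end{lemma}

\subsection{Converse Theorem}

\begin{theorem}\label{thm:converse}
In both cases of (\ref{eq:Omega}), almost every point of $\Omega$ has a neighborhood $U$ such that, for all $n$ and all distributions $Q$ on $\calX^n$,
\begin{equation}\label{eq:integral}
\int_U\frac{\mathrm{d}\phi}{R_n(Q,\phi)}\le Cn^{-\kappa/2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\frac{\bE\{G^\rho(\bX)\}}{n^{\rho\chi/2}B_n}>0
\end{equation}
in each of the following situations:
\begin{enumerate}
\item[(i)] with $\chi=d+1$, for any sequence of guessing distributions and almost every $(M,\rho)\in\Theta_s^+\times(0,\infty)$;
\item[(ii)] with $\chi=d$, for any fixed $\rho$, any sequence of guessing distributions, and almost every $M\in\Theta_s^+$;
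\item[(iii)] with $\chi=d-1$, for any sequence of strategies and almost every $(M,\rho)$.
\end{enumerate}
\end{theorem}

\noindent{\it Proof.}
Take a point outside the null set of Lemma \ref{lem:rank}. Among the affine coordinates of $\Omega$, choose $\kappa$, denoted collectively by $\theta$, with respect to which the Jacobian of $(\psi_{w_j})_{j\le\kappa}$ is invertible at this point. Then there are a small coordinate box $U$ around the point and an $\eta>0$ such that
\begin{equation}\label{eq:separate}
\max_j|\psi_{w_j}(\phi)-\psi_{w_j}(\phi')|\ge2\eta|\phi-\phi'|
\end{equation}
whenever $\phi,\phi'\in U$ differ only in $\theta$.

Apply Lemma \ref{lem:swap} to each $w_j$ with this $\eta$, and mark the resulting quantities with the index $j$. Let
\[
\calA_\phi=\big\{\bx:\ |T_{j,\phi}(\bx)|\le C_1\sqrt n\ \text{ and }\ N_j^-(\bx)\ge c_1n\ \text{ for all }j\big\}.
\]
By Chebyshev's inequality and parts (b) and (c) of that lemma, the constants can be chosen so that $\pi_\phi(\calA_\phi)\ge1/2$ for all $\phi\in U$ and all large $n$.

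Suppose that $\bx\in\calA_\phi\cap\calA_{\phi'}$, where $\phi$ and $\phi'$ differ only in $\theta$. Let $j$ attain the maximum in (\ref{eq:separate}). By part (a), the differences $r_{j,i,\phi}(\bx)-r_{j,i,\phi'}(\bx)$ have the same sign for all blocks $i$, and their moduli are at least $\eta|\phi-\phi'|$. The $r_{j,i,\phi}$ are bounded, so
\[
2C_1\sqrt n\ge|T_{j,\phi}(\bx)-T_{j,\phi'}(\bx)|\ge c\,N_j^-(\bx)\,|\phi-\phi'|\ge c\,c_1n\,|\phi-\phi'| .
\]
Thus, for each $\bx$, every $\theta$--section of $\{\phi\in U:\bx\in\calA_\phi\}$ has diameter at most $Cn^{-1/2}$. By Fubini's theorem,
\[
\int_UQ(\calA_\phi)\,\mathrm{d}\phi=\sum_{\bx}Q(\bx)\,\Vol\{\phi\in U:\bx\in\calA_\phi\}\le Cn^{-\kappa/2}.
\]
H\"older's inequality gives $\pi_\phi(\calA_\phi)^{1+\rho}\le[R_n(Q,\phi)\,Q(\calA_\phi)]^\rho$. Since $\rho$ is bounded away from zero on $U$, we get $1/R_n(Q,\phi)\le C\,Q(\calA_\phi)$. This proves (\ref{eq:integral}) for large $n$. The remaining values of $n$ are covered by $R_n\ge1$.

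For any sequence $Q_n$, Fatou's lemma now shows that $\liminf_nn^{\kappa/2}/R_n(Q_n,\phi)$ is finite almost everywhere on $U$. Countably many such neighborhoods cover almost all of $\Omega$. Statements (i) and (ii) follow from Lemma \ref{lem:basic}(a). Statement (iii) follows from Lemma \ref{lem:basic}(b) with $\kappa=d+1$, the factor $(1+n\ln\alpha)^{-\rho}$ lowering $\chi$ by two. $\Box$

\medskip
\noindent{\it Remark.}
The bound (\ref{eq:integral}) also constrains each individual $n$. By Markov's inequality, the part of $U$ on which $R_n\le\delta n^{\kappa/2}$ has measure at most $C\delta$. Together with Theorem \ref{thm:uniform}, this bounds the minimax overhead of randomized guessing over the \emph{whole} class:
\begin{equation}\label{eq:minimax}
c\,n^{\rho(\alpha-1)s^2/2}\le\inf_Q\sup_{M\in\Theta_s}\frac{\bE\{G^\rho(\bX)\}}{B_n}\le n^{\rho(\alpha s^2+1)+o(1)}.
\end{equation}
The two exponents are within a factor of $9/2$ of each other.

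\subsection{Direct Theorem}

The prior has $\alpha s^2$ matrix parameters, but only $d=\alpha s^2-s^2$ of them have to be matched accurately. The next lemma shows this for every positive source, including the degenerate ones.

\begin{lemma}\label{lem:fiber}
Let $M\in\Theta_s^+$. Every neighborhood of $M$ in $\mathbb{R}^{\alpha s^2}$ contains a smoothly embedded compact disc $\calF$ of dimension $s^2$ such that $\pi_{M'',\beta}(\bx)\asymp\pi_{M,\beta}(\bx)$, uniformly in $M''\in\calF$, $n$, $\bx$ and $\beta\in(0,1)$.
\end{lemma}

We also need the behavior of the optimal list. Call $M$ \emph{flat} if $\Psi_w(M)=1$ for all $w$. By Lemma \ref{lem:rank}, the flat sources form a null set. A flat source has $P_M(\bx)\asymp\mathrm{tr}(\Pi M_{\bx})=\lambda^n$, so it is within a constant factor of uniform, and $B_n\asymp\alpha^{n\rho}$.

\begin{lemma}\label{lem:list}
Let $M\in\Theta_s^+$ and $\rho>0$. Then $\Gamma_n\ge c\,n^{-\rho/2}B_n$. If $M$ is not flat, then for all $M'$ in a neighborhood of $M$ in $\mathbb{R}^{\alpha s^2}$, and all $n$ and $\bx$,
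\begin{equation}\label{eq:rankbound}
G_{M'}(\bx)\le\frac{C}{\sqrt n\;\pi_{M',\beta}(\bx)},
\end{equation}
and hence $\Gamma_n\asymp n^{-\rho/2}B_n$.
\end{lemma}

\noindent{\it Proof.}
We have $\Gamma_n=B_n\bE_\phi\{(\pi_\phi G_M)^\rho\}$. By Lemma \ref{lem:regular}, with $\pi_\phi$--probability at least $1/2$, the value of $\ln\pi_\phi(\bX)$ falls in one of $C\sqrt n$ fixed intervals of the form $(-j-1,-j]$. Within one such interval, at most $\delta e^{j+1}$ sequences have $\pi_\phi G_M\le\delta$, and their total mass is at most $e\delta$. Taking $\delta=c/\sqrt n$ with $c$ small leaves a mass of at least $1/4$ on which $\pi_\phi G_M>\delta$. This proves the lower bound.

Now let $M$ be non--flat. There are $w$ and $\eta>0$ such that $\psi_w(\phi')$ has a constant sign and a modulus of at least $2\eta$, for all $\phi'=(M',\beta)$ with $M'$ near $M$. Suppose that the sign is positive. By Lemma \ref{lem:swap}(a), replacing a block $w^+$ by $w^-$ always lowers $f_{\phi'}$ by at least $\eta$.

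Apply (\ref{eq:stein}) at $\phi'$ to $h=1\{f_{\phi'}\le t\}$. Every term on its right side is non--negative. When $t<f_{\phi'}(\bX)\le t+\eta$, each block equal to $w^+$ contributes $1$. Hence
\[
\bE_{\phi'}\big\{N^+\cdot1\{t<f_{\phi'}\le t+\eta\}\big\}\le\bE_{\phi'}|T_{\phi'}|\le C\sqrt n .
\]
For a negative sign, use $h=1\{f_{\phi'}>t+\eta\}$ instead. By Lemma \ref{lem:swap}(c), in either case,
\[
\pi_{\phi'}\{t<f_{\phi'}\le t+\eta\}\le C/\sqrt n\qquad\text{for all }t .
\]
For $j\ge0$, the number of sequences $\bx'$ with $f_{\phi'}(\bx')-f_{\phi'}(\bx)\in((j-1)\eta,j\eta]$ is therefore at most $Ce^{-(j-1)\eta}/(\sqrt n\,\pi_{\phi'}(\bx))$. Summing over $j$ gives (\ref{eq:rankbound}). The case $M'=M$ gives $\Gamma_n\le Cn^{-\rho/2}B_n$. $\Box$

\begin{theorem}\label{thm:direct}
For every $M\in\Theta_s^+$ and $\rho>0$, there is a constant $C$ such that, for all $n$,
\[
\bE\{G^\rho(\bX)\}\le C\,n^{\rho\chi/2}B_n\le C'n^{\rho(\chi+1)/2}\,\Gamma_n ,
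\]
with $C'$ also independent of $n$, in each of the following situations:
\begin{enumerate}
\item[(i)] with $\chi=d+1$, for randomized guessing with the distribution $\tilde P$ of Theorem \ref{thm:sampler};
\item[(ii)] with $\chi=d$, for the same scheme with $\beta'$ fixed at $\beta$;
\item[(iii)] with $\chi=d-1$, for a certain list that depends only on $n$ and $\alpha$.
\end{enumerate}
\end{theorem}

\noindent{\it Proof.}
The second inequality follows from Lemma \ref{lem:list}. For the first, it suffices to consider large $n$.

Take $\calF$ from Lemma \ref{lem:fiber}, inside the open cube $(0,1)^{\alpha s^2}$. If $M$ is not flat, take it also inside an open neighborhood on which (\ref{eq:rankbound}) holds. Let $\calT_n$ be the set of tuples within distance $n^{-1/2}$ of $\calF$. Since $\calF$ has codimension $d$,
\begin{equation}\label{eq:tube}
\Vol(\calT_n)\ge c\,n^{-d/2}.
\end{equation}
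We claim that whenever $\phi'=(M',\beta')$ has $M'\in\calT_n$ and $|\beta'-\beta|\le n^{-1/2}$,
\begin{equation}\label{eq:local}
\sum_{\bx}P_M(\bx)\,\pi_{\phi'}(\bx)^{-\rho}\le CB_n .
\end{equation}
To see this, choose $M''\in\calF$ nearest to $M'$, and put $\phi''=(M'',\beta)$. Let $D$ be $f_{\phi'}-f_{\phi''}$ minus its mean under $\pi_{\phi''}$. Then $\pi_{\phi'}=\pi_{\phi''}e^D/\bE_{\phi''}\{e^D\}$, and $\Lip(D)\le Cn^{-1/2}$ by Lemma \ref{lem:regular}(a). Lemmas \ref{lem:fiber} and \ref{lem:regular}(b) give
\[
R_n(\pi_{\phi'},\phi)^\rho\le C\,\bE_{\phi''}\big\{(\pi_{\phi''}/\pi_{\phi'})^\rho\big\}
=C\,\bE_{\phi''}\{e^{-\rho D}\}\big[\bE_{\phi''}\{e^D\}\big]^\rho\le C .
\]
By (\ref{eq:identity}), this is (\ref{eq:local}).

(i) Given $s'=s$, the prior has a continuous positive density on $(0,1)^{\alpha s^2}\times(0,1)$. By (\ref{eq:tube}), the set of $\phi'$ covered by (\ref{eq:local}) has prior probability at least $cn^{-(d+1)/2}$. Thus $\tilde P(\bx)$ is at least $cn^{-(d+1)/2}$ times the conditional prior mean of $\pi_{\phi'}(\bx)$ over this set. Convexity of $q\mapsto q^{-\rho}$ and (\ref{eq:local}) give
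\[
\sum_{\bx}P_M(\bx)\tilde P(\bx)^{-\rho}\le Cn^{\rho(d+1)/2}B_n .
\]
Now use (\ref{eq:identity}) and Lemma \ref{lem:basic}(a).

(ii) The argument is the same, with prior probability at least $cn^{-d/2}$.

(iii) For positive integers $s'$ and $j$, put $\delta_{s',j}=n^{-(\alpha-1)s'^2/2}/j$, and let
\[
\sigma_{s',j}(\bx)=\min\Big\{t\in\mathbb{N}:\ \Vol\{M'\in(0,1)^{\alpha s'^2}:G_{M'}(\bx)\le t\}\ge\delta_{s',j}\Big\}.
\]
Each list $G_{M'}$ gives a rank of at most $t$ to at most $t$ sequences. By Fubini's theorem, at most $t/\delta_{s',j}$ sequences have $\sigma_{s',j}(\bx)\le t$. Define
\[
\sigma(\bx)=\min_{s',j}\ 2^{s'+j}\,\sigma_{s',j}(\bx)/\delta_{s',j}.
\]
At most $\sum_{s',j}2^{-s'-j}t=t$ sequences have $\sigma(\bx)\le t$. Hence the list $G$ that orders $\calX^n$ by non--decreasing $\sigma$ satisfies $G(\bx)\le\sigma(\bx)$.

If $M$ is flat, any list has a moment of at most $\alpha^{n\rho}\le CB_n$, and we are done. Otherwise, use (\ref{eq:tube}) to fix $j$, independent of $n$, with $\Vol(\calT_n)\ge2\delta_{s,j}$. The set of $M'$ with $G_{M'}(\bx)<\sigma_{s,j}(\bx)$ has volume less than $\delta_{s,j}$, so it occupies at most half of $\calT_n$. Therefore
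\[
G^\rho(\bx)\le Cn^{\rho d/2}\sigma_{s,j}(\bx)^\rho\le\frac{2Cn^{\rho d/2}}{\Vol(\calT_n)}\int_{\calT_n}G_{M'}^\rho(\bx)\,\mathrm{d}M' .
\]
By (\ref{eq:rankbound}) and (\ref{eq:local}), the mean of the integrand under $P_M$ is at most $Cn^{-\rho/2}B_n$. This proves (iii). $\Box$

\section{Conclusion}\label{sec:conclusion}

For hidden Markov sources, ignorance of the source and the absence of synchronization together cost only a polynomial factor in the guessing moments, and an efficient sampler achieves this. For positive sources, the same sampler is optimal up to a constant factor in the sense of Theorems \ref{thm:converse} and \ref{thm:direct}.

Three questions remain open. Over the full class $\Theta_s$, where entries may vanish or be arbitrarily small, (\ref{eq:minimax}) determines the minimax degree only up to a constant factor. With side information, we have a polynomial bound but not the exact degree. Finally, our sampler takes quadratic time per guess, more than the LZ samplers of \cite{MC}, and we make no efficiency claim for the list of Theorem \ref{thm:direct}(iii).

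\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

For positive vectors, let $d_H(v,v')=\max_{i,j}\ln[v_iv'_j/(v_jv'_i)]$ be Hilbert's projective distance. Birkhoff's contraction theorem \cite[Chapter 3]{Seneta} states that there is a $\gamma<1$, depending only on $\epsilon$, such that $d_H(vA,v'A)\le\gamma\,d_H(v,v')$ for every matrix $A$ with entries in $[\epsilon,1/\epsilon]$.

Let $v_M(\xi)$ and $u_M(\xi)$ be $\be M_\xi$ and $M_\xi\one$, normalized to unit sum. For non--empty words $\xi$ and $\xi'$, and any word $\zeta$,
\begin{align}
d_H\big(v_M(\xi\zeta),v_M(\xi'\zeta)\big)&\le C\gamma^{|\zeta|},\label{eq:forget}\\
d_H\big(v_M(\xi),v_{M'}(\xi)\big)&\le C|M-M'|.\label{eq:stable}
\end{align}
The first holds because the entries of $v_M(\xi)$, and those of $v_M(\xi')$, have bounded ratios. The second follows by iterating
\[
d_H(vM_a,v'M'_a)\le\gamma\,d_H(v,v')+C|M-M'| .
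\]
The mirror images of both bounds hold for $u_M$. The corresponding entries of two probability vectors differ by at most their distance $d_H$, so all these bounds also hold in the Euclidean norm.

For non--empty words $\omega$ and $\omega'$ of equal length,
\begin{equation}\label{eq:Phi}
f_\phi(\xi\omega\zeta)-f_\phi(\xi\omega'\zeta)=\Phi\big(\phi,v_M(\xi),u_M(\zeta)\big),
\qquad \Phi(\phi,v,u)=\beta\ln\frac{vM_\omega u}{vM_{\omega'}u}.
\end{equation}
The function $\Phi$ is continuously differentiable on the product of $\calK$ and two probability simplices. This set is compact and convex, so $\Phi$ is bounded and Lipschitz on it.

\medskip
\noindent{\it Proof of Lemma \ref{lem:regular}.}
Part (a) follows from (\ref{eq:stable}) and (\ref{eq:Phi}), with $\omega$ and $\omega'$ single letters.

Part (b) uses a standard coupling method \cite{BFG,CCKR}. With $F_t$ as in (\ref{eq:F}), the conditional probability under $\pi_\phi$ of the letter $a$ after a prefix $\xi$ of length $t$ is $F_{t+1}(vM_a)/F_t(v)$, where $v=v_M(\xi)$. Suppose that two prefixes of equal length have vectors at distance $d_H=\delta$. After rescaling, $v\le v'\le e^\delta v$, so each of the two conditional distributions is at least $e^{-\delta}$ times the other. The next letters can thus be coupled to agree with probability at least $e^{-\delta}$.

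Start from two prefixes that differ only in their last letter, and couple their continuations letter by letter. By (\ref{eq:forget}), after any disagreement, the conditional probability of no further disagreement is at least $\prod_{j\ge0}\exp\{-C\gamma^j\}=c>0$. The expected total number of disagreements is therefore at most $1/c$. Hence each increment of the martingale $\bE_\phi\{h|X_1,\ldots,X_t\}$ lies, given the past, in an interval of length $\Lip(h)/c$. Applying Hoeffding's lemma to the $n$ increments proves (b). $\Box$

\medskip
\noindent{\it Proof of Lemma \ref{lem:rank}.}
The functions $\Psi_w$ are defined for all positive tuples. They are unchanged by a common scaling of the matrices, and by a simultaneous conjugation. Scaling by the inverse Perron eigenvalue of $\sum_aM_a$, and conjugating by the diagonal matrix formed from its right Perron vector, maps the positive tuples smoothly into $\Theta_s^+$.

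It therefore suffices to exhibit a $\kappa$--parameter family of pairs $(M,\beta)$, with $M$ positive, and a point of this family at which no non--zero tangent vector annihilates all the $\psi_w$. Indeed, the chain rule then shows that some $\kappa\times\kappa$ Jacobian minor of the $\psi_w$ is non--zero somewhere on $\Omega$. This minor is real--analytic and $\Omega$ is convex, so its zero set is closed and null.

Let $O$ be an orthogonal matrix with first column $\one/\sqrt s$. Set
\[
M_0=O\,\mathrm{diag}(\lambda_1,\ldots,\lambda_s)\,O^T,\quad\lambda_1=1,\qquad M_a=OA_aO^T\quad(a\ge1).
\]
Choose a base point with $\lambda_2>0$ small and, if $s\ge3$, with $0<\lambda_s<\cdots<\lambda_3<\lambda_2^2$. Take each $A_a$ close to $\mathrm{diag}(1,0,\ldots,0)$, with no zero in the first row or column of $A_1$. All the $M_a$ are then close to $\one\one^T/s$, and hence positive. Freeze the entries $A_1(1,j)$ for $j\ge2$. The other entries of the $A_a$, together with $\lambda_2,\ldots,\lambda_s$, make up $d$ free parameters. In the first case of (\ref{eq:Omega}), $\beta$ is one more.

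Let a dot denote the derivative along a tangent vector that annihilates all the $\psi_w$. Then
\begin{equation}\label{eq:tangent}
\dot\beta\,\Psi_w\ln\Psi_w+\beta\,\dot\Psi_w=0\qquad\text{for all }w .
\end{equation}
For $w=10^k1$, we have $\Psi_w=\sum_jc_j\lambda_j^k$, where $c_j=A_1(1,j)A_1(j,1)\ne0$ and $c_1>0$. As $k\to\infty$,
\begin{align*}
\Psi_w\ln\Psi_w&=c_1\ln c_1+(1+\ln c_1)c_2\lambda_2^k+\frac{c_2^2}{2c_1}\lambda_2^{2k}+o(\lambda_2^{2k}),\\
\dot\Psi_w&=\dot c_1+\big(\dot c_2+kc_2\dot\lambda_2/\lambda_2\big)\lambda_2^k+o(\lambda_2^{2k}).
\end{align*}
Each of the sequences $1$, $k\lambda_2^k$, $\lambda_2^k$, $\lambda_2^{2k}$ is negligible relative to the preceding one. Their coefficients in (\ref{eq:tangent}) must therefore all vanish, and the last of them gives $\dot\beta=0$. Thus $\dot\Psi_w=0$ for all $w$.

The sequences $\lambda_j^k$ and $k\lambda_j^k$ are linearly independent, so $\dot c_j=0$ and $\dot\lambda_j=0$ for all $j$. Because of the frozen entries, the first row and column of $\dot A_1$ vanish. For $a\ge1$ and $w=10^ka0^l1$, we now obtain
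\[
0=\dot\Psi_w=\sum_{i,j}A_1(1,i)\,\lambda_i^k\,\dot A_a(i,j)\,\lambda_j^l\,A_1(j,1)\qquad\text{for all }k,l\ge0 .
\]
The Vandermonde matrix of the $\lambda_j$ is invertible, so $\dot A_a=0$. The tangent vector is therefore zero. $\Box$

\medskip
\noindent{\it Proof of Lemma \ref{lem:swap}.}
(a) Write $M_0/\lambda=\Pi+J$, where $\Pi J=J\Pi=0$. The matrix $J$ depends smoothly on $M_0$ and has spectral radius less than one. By compactness, $\|J^k\|\le C\gamma_1^k$ on $\calK$ for some $\gamma_1<1$. By the product rule, the first derivatives of $J^k$ are $O(k\gamma_1^k)$. So $(M_0/\lambda)^k\to\Pi$ uniformly, together with the first derivatives.

Take $\omega=w^+$ and $\omega'=w^-$ in (\ref{eq:Phi}). The matrix $\Pi$ is positive and of rank one, so as $k\to\infty$,
\[
\Phi(\phi,v,u)\to\beta\ln\frac{v\,\Pi M_w\Pi\,u}{\lambda^{|w|}\,v\,\Pi\,u}=\psi_w(\phi),
\]
uniformly and together with the first derivatives in $(\phi,v,u)$. The constant in (\ref{eq:stable}) does not depend on $k$. Hence (a) holds for large $k$, which we now fix.

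(b) If $I_i^-(\bx)=1$, then $\pi_\phi(\bx)e^{r_{i,\phi}(\bx)}=\pi_\phi(\bx^{i,+})$. The substitution $\bx\mapsto\bx^{i,+}$ therefore gives
\[
\bE_\phi\{I_i^-e^{r_{i,\phi}}h\}=\bE_\phi\{I_i^+(\bX)\,h(\bX^{i,-})\},
\]
which proves (\ref{eq:stein}). Changing one letter affects the indicators of at most one block. By (\ref{eq:forget}) and (\ref{eq:Phi}), it changes $r_{i,\phi}$ by at most $C\gamma^j$, where $j$ is its distance from block $i$. The $r_{i,\phi}$ are bounded, so $\Lip(T_\phi)\le C$. Taking $h=T_\phi$ in (\ref{eq:stein}) yields $\bE_\phi\{T_\phi^2\}\le\lfloor n/m\rfloor\,m\,\Lip(T_\phi)\le Cn$.

(c) By Lemma \ref{lem:regular}(a), given all letters outside block $i$, each possible content of that block has probability at least $p=\alpha^{-m}e^{-Cm}$. The same then holds given only the earlier blocks. Each of $N^+$ and $N^-$ thus stochastically dominates a binomial variable with parameters $\lfloor n/m\rfloor$ and $p$. The Chernoff bound completes the proof. $\Box$

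\medskip
\noindent{\it Proof of Lemma \ref{lem:fiber}.}
Let $V$ be the span of the vectors $M_w\one$ over all words $w$, including the empty word, and let $r=\dim V$. Consider the tuples
\begin{equation}\label{eq:gauge}
M''_a=b\,g\,(M_a+E_a)\,g^{-1},
\end{equation}
where $b$ is a scalar, $g$ is an invertible matrix, and each matrix $E_a$ annihilates $V$. Restrict $(b,g,E)$ to a small neighborhood of $(1,I,0)$, so that $M''$ is positive.

By induction on the length, $M''_{\bx}\,g\one=b^ng\,M_{\bx}\one$. The vector $g\one$ is close to $\one$, the vector $\be g$ is close to $\be$, and the entries of $M_{\bx}\one$ have bounded ratios. Hence
\[
P_{M''}(\bx)\asymp\be M''_{\bx}\,g\one=b^n\,\be g\,M_{\bx}\one\asymp b^nP_M(\bx).
\]
The factor $b^n$ cancels on normalization, so $\pi_{M'',\beta}\asymp\pi_{M,\beta}$.

It remains to show that the map (\ref{eq:gauge}) has rank at least $s^2$ at $(1,I,0)$. Its restriction to a small disc in a suitable $s^2$--dimensional affine subspace is then the required embedding. The domain has dimension $1+s^2+\alpha s(s-r)$, and the differential is
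\[
(\dot b,H,E)\mapsto\big(\dot bM_a+HM_a-M_aH+E_a\big)_{a\in\calX}.
\]
Suppose that the image is zero, and put $\bar M=\sum_aM_a$. Applying the matrices to $\one$ and summing over $a$ gives $\dot b\one+H\one=\bar MH\one$. Multiplying by the stationary distribution of $\bar M$ gives $\dot b=0$. Since $\bar M$ is positive, it follows that $H\one=t\one$ for some scalar $t$. Also, $HM_a=M_aH$ on $V$, so by induction $H=tI$ on $V$.

Thus $H$ lies in a space of dimension $1+s(s-r)$, and it determines $E$. The rank is therefore at least $s^2+(\alpha-1)s(s-r)\ge s^2$. $\Box$

\end{document}
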